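\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bg}{\bar g}
\newcommand{\hg}{\hat g}
\newcommand{\Xin}{X_{\rm in}}
\newcommand{\ep}{\varepsilon}

\title{Generalized connected sums of scalar flat manifolds:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of the results}

In this paper we determine when two compact scalar flat manifolds can be glued, along a submanifold of codimension at least $3$, into a scalar flat manifold. Mazzieri \cite{Ma} proved that this is possible when the submanifold is isometrically embedded in both summands and neither summand is Ricci flat. Without the last hypothesis his construction, like the one of Joyce \cite{Jo} for sums at a point, only gives small constant scalar curvature. Kazaras \cite{Ka} treated manifolds with boundary, and the localized gluing theorems of \cite{CIP,CEM} also rest on nondegeneracy assumptions. We give a condition which is necessary and sufficient for gluing by any method.

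Let $(M_1,g_1)$ and $(M_2,g_2)$ be closed connected scalar flat manifolds of dimension $m\ge3$. Let $K\neq\emptyset$ be a closed manifold embedded in both, with codimension at least $3$ and isomorphic normal bundles. The two metrics induced on $K$ may be different. We write $T_r$ for the open $r$-neighborhood of $K$. Metrics $\gamma_j$ on $M_1\,\sharp_K\,M_2$ \emph{converge to $g_1,g_2$ away from $K$} if, for some $\delta_j\to0$, the sets $M_i\setminus T_{\delta_j}$ can be identified with disjoint domains of the sum so that $\gamma_j\to g_i$ smoothly on compact subsets of $M_i\setminus K$. Nothing is assumed about $\gamma_j$ on the neck. We call a scalar flat metric \emph{rigid} if it is not a $C^\infty$ limit of metrics of positive scalar curvature.

\begin{teor}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] There are scalar flat metrics on $M_1\,\sharp_K\,M_2$ converging to $g_1,g_2$ away from $K$.
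\item[(b)] There are such metrics with positive scalar curvature.
\item[(c)] There are such metrics with nonnegative scalar curvature.
\item[(d)] Neither $g_1$ nor $g_2$ is rigid.
\end{itemize}
\end{teor}

A rigid metric is Ricci flat, so this contains the scalar flat gluing theorem of \cite{Ma}. Conversely, a closed manifold whose universal cover has a parallel spinor is rigid \cite{DWW,AKWW}; see \cite[Section 2]{Kr}. Hence a flat, Calabi--Yau, $G_2$ or $\mathrm{Spin}(7)$ manifold cannot be glued to anything. The obstruction is not topological: the connected sum of two simply connected Calabi--Yau threefolds has scalar flat metrics, but by Theorem \ref{main} they cannot converge to the Calabi--Yau metrics. Condition (d) means ``neither summand is Ricci flat'' in dimension $3$ and for all known examples. Whether every closed Ricci flat metric is rigid is a well known open problem \cite{Kr}, which we do not settle.

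Section 2 contains the construction of the metrics. The main work, in Sections 3--6, is the converse. The rigidity theorems of \cite{DWW,DK} concern metrics which are close to the given one on the whole manifold. We need one which allows arbitrary geometry and topology near $K$.

\begin{teor}\label{rigid}
Let $(M,g)$ be a closed connected rigid manifold of dimension $m\ge3$, and let $K\subset M$ be a closed submanifold of codimension at least $2$. Let $(X_j,\gamma_j)$ be closed connected $m$-manifolds of nonnegative scalar curvature containing $M\setminus T_{\delta_j}$, with $\delta_j\to0$ and $\gamma_j\to g$ smoothly on compact subsets of $M\setminus K$. Then $\gamma_j$ is Ricci flat for large $j$, and $\vol(X_j,\gamma_j)\to\vol(M,g)$.
\end{teor}

Codimension $2$ is optimal: a flat torus cut along a subtorus of codimension $1$ can be capped off to give $T^{m-2}\times S^2$ with nonnegative curvature.

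In Section 7 we consider gluings which are conformal away from the neck, like those in the first construction of \cite{Ma}. For these the criterion is local.

\begin{teor}\label{conf}
The following are equivalent.
\begin{itemize}
\item[(a)] There are scalar flat metrics on $M_1\,\sharp_K\,M_2$ converging to $g_1,g_2$ away from $K$ and conformal to $g_i$ on $M_i\setminus T_{\delta_j}$.
\item[(b)] Neither $g_1$ nor $g_2$ is Ricci flat in a neighborhood of $K$.
\end{itemize}
\end{teor}

The one deep external ingredient in the proof of Theorem \ref{rigid} is Gromov's cube inequality, recalled in Section 3. Several ideas come from elsewhere. The graph identity goes back to Schoen and Yau \cite{SY}. Minimal graph coordinates whose Hessians are controlled by scalar curvature were used by Wang and Zhang \cite{WZ} for the stability of the positive mass theorem. Stretching a metric by prescribed mean curvature appears in \cite{OAI,Bi}, and the potential $h^2-2|\nabla h|$ comes from Gromov's $\mu$-bubbles \cite{Gr2}. The passage from a flat model to a curved background imitates the theory of strong local minimizers of quasiconvex integrals \cite{KT}.

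\section{Geometric construction}

Let $\lambda_1(g)$ be the first eigenvalue of $-a\Delta_g+R_g$, where $a=4(m-1)/(m-2)$. We use the Gromov--Lawson construction \cite{GL} in the form of \cite[Theorem 2.1]{Ho}, where the metric of $K$ and the normal connection on the resulting cylindrical end can be prescribed. It says that, for every small $\delta$, two metrics of positive scalar curvature on $M_1$ and $M_2$ extend from $M_i\setminus T_\delta$ to a metric of positive scalar curvature on the sum. This gives (d)$\Rightarrow$(b) in Theorem \ref{main}.

\begin{prop}\label{glue}
For $i=1,2$ let $\Omega_i\subset M_i\setminus K$ be a compact connected smooth domain. Let $g_i^j(s)$, $s\in[-1,1]$, be continuous paths of metrics, independent of $s$ outside $\Omega_i$, which tend to $g_i$ smoothly and uniformly in $s$. Suppose that $g_i^j(1)$ has positive scalar curvature and that $\lambda_1(g_i^j(-1))<0$. Then for large $j$ there are scalar flat metrics $\gamma_j$ on the sum, converging to $g_1,g_2$ away from $K$, and conformal on $M_i\setminus T_{\delta_j}$ to some $g_i^j(s_i)$.
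\end{prop}

\begin{proof}
Glue $g_1^j(1)$ and $g_2^j(1)$ inside $T_\delta$, and then replace the metric on $\Omega_i$ by $g_i^j(s_i)$. The scalar curvature is positive outside $\Omega_1\cup\Omega_2$ and tends to zero on it as $j\to\infty$. Fix smooth probability measures $b_i$ supported in $\Omega_i$. By the Poincar\'e inequality on $\Omega_i$, for large $j$ the form $\int a|\nabla u|^2+Ru^2$ is positive definite on $\{\int u\,b_1=\int u\,b_2=0\}$. So it has a unique minimizer $u$ on $\{\int u\,b_1=\int u\,b_2=1\}$. This depends continuously on $(s_1,s_2)$ and solves
\[
(-a\Delta u+Ru)\,dV=\mu_1b_1+\mu_2b_2 .
\]

Fix $j$ and let $\delta\to0$. The neck contributes nonnegatively and $K$ has zero capacity. Hence $u$ converges on $M_i\setminus K$, uniformly in the parameters, to the minimizer of the same problem on $(M_i,g_i^j(s_i))$, and $\mu_i$ converges to its energy. This energy is positive for $s_i=1$. It is negative for $s_i=-1$, as one sees by testing with the first eigenfunction. By the Poincar\'e--Miranda theorem, for small $\delta$ there are $s_1,s_2$ with $\mu_1=\mu_2=0$.

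If $\delta_j\to0$ fast enough, then $u\to1$ smoothly on compact subsets of $M_i\setminus K$. In particular $u>0$ on $\Omega_1\cup\Omega_2$, and so everywhere by the maximum principle. Multiplying the metric by $u^{4/(m-2)}$ gives $\gamma_j$.
\end{proof}

We now prove (d)$\Rightarrow$(a) in Theorem \ref{main}. There is a tensor $h_i$, compactly supported in $M_i\setminus K$, with $\lambda_1(g_i+th_i)<0$ for small $t>0$. Indeed, the first variation of $\lambda_1$ is a negative multiple of $\int\langle\Ric,h\rangle$, so if $\Ric\not\equiv0$ we can take a cut-off of $\Ric$. If $\Ric\equiv0$, the second variation is a negative multiple of $\int\langle\Delta_Lh^{TT},h^{TT}\rangle$. Here $\Delta_L$ is the Lichnerowicz Laplacian and $h^{TT}$ is the transverse traceless part of $h$, and a rapidly oscillating, almost transverse traceless $h_i$ will do. Choose $t_j\to0$. By (d) there are metrics $g_i^j$ of positive scalar curvature, tending to $g_i$ so fast that $\lambda_1(g_i^j+t_jh_i)<0$. Apply Proposition \ref{glue} to $g_i^j+\frac{1-s}{2}t_jh_i$.

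To prove (b)$\Rightarrow$(a) in Theorem \ref{conf}, fix $\ep>0$ and choose $\zeta_i\ge0$, compactly supported in $T_\ep\setminus K$, with $\zeta_i\Ric_{g_i}\not\equiv0$. For small $t>0$ and $s=\pm1$, the eigenvalue $\lambda_1(g_i-st\zeta_i\Ric_{g_i})$ has the sign of $s$. Multiply this path by a conformal factor, tending to $1$ with $t$, which gives its endpoint $s=1$ positive scalar curvature. Apply Proposition \ref{glue} as $t\to0$, and then take a diagonal sequence as $\ep\to0$.

\section{Analysis of the graph operator}

For a metric $g$ and a measure $\mu=e^\omega dV_g$, let $S(g,\mu)=R_g-2\Delta\omega-|\nabla\omega|^2$ be Perelman's weighted scalar curvature. Let $\dv_\mu$ and $\Delta_\mu$ be the weighted divergence and Laplacian. For $w>0$ we have
\begin{equation}\label{weight}
S(g,w^2\mu)=S(g,\mu)-4w^{-1}\Delta_\mu w .
\end{equation}
Given a function $u$, put $g'=g+du^2$ and
\[
\Theta=(1+|\nabla u|^2)^{-1/2},\qquad \nu=\Theta\nabla u,\qquad H=\dv_\mu\nu,\qquad \II=\Theta\nabla^2u .
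\]

\begin{lemma}\label{graph}
With $G=|\II|_{g'}^2+|d\log\Theta|^2_{g'}$ we have
\[
S(g',\mu)=S(g,\mu)+G+H^2+2\nu(H)=S(g,\mu)+G+2\dv_\mu(H\nu)-H^2 .
\]
\end{lemma}

\begin{proof}
Regard $g'$ as the metric of the graph of $u$, with upward unit normal $\mathbf n$. Put $\Delta'=\Delta_{g'}+\langle\nabla\omega,\nabla\cdot\rangle_{g'}$ and $\mathfrak r=(\Ric-\nabla^2\omega)(\mathbf n,\mathbf n)$. Since $\mu=e^\omega\Theta\,dV_{g'}$, the Gauss equation gives
\[
S(g',\mu)=S(g,\mu)-2\mathfrak r+H^2-|\II|^2-2\Theta^{-1}\Delta'\Theta+|d\log\Theta|^2 .
\]
Vertical translations preserve the weighted mean curvature $-H$ of the graph, so
\begin{equation}\label{jacobi}
\Delta'\Theta+(|\II|^2+\mathfrak r)\Theta=-\Theta\,\nu(H).
\end{equation}
Combining the two formulas proves the lemma.
\end{proof}

On a closed connected manifold, the equation
\begin{equation}\label{cap}
H=\chi\,(u-b),\qquad \chi\ge0,\quad\chi\not\equiv0,
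\end{equation}
has a unique smooth solution. Indeed, the maximum principle gives uniqueness and $|u|\le\sup|b|$. By (\ref{jacobi}) we have $\Delta'\Theta\le C\Theta$, while $\Delta'u=\Theta H$ and $|du|_{g'}^2=1-\Theta^2$. At a minimum of $\log\Theta-Bu$ these give $B^2(1-\Theta^2)\le C(1+B)$. For large $B$ this bounds the gradient, and the continuity method applies. We shall also use the standard interior version of this gradient estimate \cite{Ko,Sp}.

The \emph{cube inequality} is the following statement. Suppose that a compact oriented manifold with scalar curvature $\ge\sigma>0$ has a map of nonzero degree to a cube of the same dimension, taking boundary to boundary. Let $d_a$ be the distance between the preimages of the $a$-th pair of opposite faces. Then $\sum d_a^{-2}\ge\sigma/4\pi^2$. This is due to Gromov \cite{Gr2} up to dimension $8$, and is proved in all dimensions in \cite{Bi}; see also \cite{Gr1,BZ}. We need a weighted consequence: if $S(g,\mu)\ge\sigma$ on an $m$-manifold with a $1$-Lipschitz map of nonzero degree to $[-D,D]^m$, then
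\begin{equation}\label{cube}
D\le\pi\sqrt{m/\sigma}.
\end{equation}
To get it, take the product with a very large $s$-dimensional cube, with the metric $g+e^{2\omega/s}|dx|^2$. Its scalar curvature is $S(g,\mu)-|\nabla\omega|^2/s$, and we let $s\to\infty$.

We now turn (\ref{cube}) into an inequality which is sharp on flat space. Put
\[
\rho(t)=\exp\Big(-\sum_{a=1}^m\frac{2}{1-t_a^2}\Big)\ \hbox{ on }(-1,1)^m,\qquad
\tau(t_a)=-\partial_a\log\rho=\frac{4t_a}{(1-t_a^2)^2},
\]
and let $\rho=0$ outside the cube.

\begin{prop}\label{gauss}
Let $(X,g,\mu)$ be closed, connected and oriented, and let $\Psi:X\to\R^m\cup\{\infty\}=S^m$ be smooth and of nonzero degree. Let $\ell>0$ be a constant and $b\ge0$ a smooth function. On $X_0=\Psi^{-1}((-1,1)^m)$ put
\[
h_a=\ell^{-1}\tau(\Psi_a)+b\,\Psi_a,\qquad V=\sum_a\big(h_a^2-2|\nabla h_a|\big).
\]
Then there is a nonzero $w\in H^1(X)$, vanishing outside $X_0$, with
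\[
\int\big(4|\nabla w|^2+(S(g,\mu)+V)w^2\big)\,d\mu\le0 .
\]
\end{prop}

\begin{proof}
We have $|\nabla h_a|=o(h_a^2)$ as $|\Psi_a|\to1$. So each term of $V$ is bounded below, and $V\to\infty$ at $\partial X_0$. Let $V_n=\min(V,n)$ on $X_0$ and $V_n=n$ elsewhere. If the first eigenvalue of $-4\Delta_\mu+S+V_n$ is nonpositive for all $n$, a weak limit of the eigenfunctions is the required $w$. Otherwise, by (\ref{weight}), we can change the measure so that $S(g,\mu)+V_n\ge2\sigma>0$ for some $n$. Fix $D>\pi\sqrt{m/\sigma}$.

Let $X_1=\Psi^{-1}([-2,2]^m)$. Truncate $h_a$ smoothly at a large level $s_a$. This gives a function $\tilde h_a$ on $X_1$ with $|\tilde h_a|\le s_a$, equal to $h_a$ where $|h_a|\le s_a/2$ and to $\pm s_a$ where $\pm\Psi_a\ge1$. We can arrange that $\tilde h_a^2-2|\nabla\tilde h_a|\ge s_a^2/8$ where $|\tilde h_a|\ge s_a/2$. So, for all sufficiently large levels,
\[
\sum_a\big(\tilde h_a^2-2|\nabla\tilde h_a|\big)\ge V_n\quad\hbox{on }X_1 .
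\]
Extend $\tilde h_a$ smoothly to $X$.

Starting from $g^0=g$, solve $H=\ep_au_a-\tilde h_a$ in the metric $g^{a-1}$, and put $g^a=g^{a-1}+du_a^2$. The numbers $s_a$ and $\ep_a$ are chosen as follows. Let $z$ be a point with $\Psi_a(z)=3/2$ and $|\Psi(z)|_\infty=3/2$. Then $\tilde h_a=s_a$ on a $g^{a-1}$-ball around $z$, of a small radius $r$ independent of $z$, $s_a$ and $\ep_a$. The function $u_a-(r^2-\operatorname{dist}(z,\cdot)^2)^{1/2}$ has an interior minimum on this ball, at a point $z'$. There $H\ge-C$, with $C$ independent of $s_a$ and $\ep_a$, and $u_a(z)\ge u_a(z')$. Thus $\ep_au_a(z)\ge s_a-C$. The opposite face is treated in the same way. Choose $s_a\ge C+1$, and then $\ep_a$ so small that $\ep_aD<1$ and $2\ep_aDs_a\le\sigma/m$.

Now $\pm u_a>D$ on the faces $\Psi_a=\pm3/2$ of $X_2=\Psi^{-1}([-\frac32,\frac32]^m)$. So $u:X_2\to\R^m$ has nonzero degree over $[-D,D]^m$, and it is $1$-Lipschitz for $g^m$. On the preimage of this cube, Lemma \ref{graph} gives
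\[
S(g^m,\mu)\ge S(g,\mu)+\sum_a\big((\ep_au_a-\tilde h_a)^2-2|\nabla\tilde h_a|_g\big)\ge\sigma .
\]
This contradicts (\ref{cube}).
\end{proof}

\section{Coordinates on the neck}

In Sections 4 and 5, $(M,g)$ is any oriented closed connected scalar flat manifold of volume $1$, and $K$ and $(X_j,\gamma_j)$ are as in Theorem \ref{rigid}, with $X_j$ oriented. We are also given metrics $\bg_j\to g$ in $C^\infty(M)$ with constant scalar curvature $\bar R_j\le0$. We drop the index $j$, and all statements are for large $j$. We put $D_r=M\setminus T_r$ and $\mu=dV_\gamma$. \emph{Locally} means on compact subsets of $M\setminus K$. Recall that $H^1(M\setminus K)=H^1(M)$ and that $C^\infty_c(M\setminus K)$ is dense in it.

Given functions $u_1,\dots,u_p$ on $X$, put $\gamma_a=\gamma+du_1^2+\dots+du_a^2$. Let $\nu_a,H_a,\II_a,G_a$ be the quantities of Section 3 for $u_a$, $\gamma_{a-1}$ and $\mu$. We solve in turn
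\begin{equation}\label{system}
H_a=\chi_a(u_a-b_a),\qquad a=1,\dots,p,
\end{equation}
where $\chi_a\ge0$ and $b_a$ are fixed functions on $M$, and $\chi_a$ vanishes near $K$ and is extended by zero to $X$. Let $\varphi$ be the solution of the same system on $(M,\bg,dV_{\bg})$, and let $\bg_a$ and $\bar H_a$ be the corresponding quantities.

We choose the data so that the solution on $(M,g)$, and hence $\varphi$, is an embedding in $\R^p$. To do so, start from any embedding $\varphi^0$ and take $b_a=\varphi_a^0-H_a(\varphi^0_a)$ at step $a$. For $\chi_a\equiv1$ the solution is $\varphi^0_a$, and it is nondegenerate. By the implicit function theorem in $W^{2,s}$, $s>m$, the solution stays $C^1$-close to $\varphi^0_a$ if $\chi_a$ is cut off in a thin enough tube.

\begin{lemma}\label{conv}
We have $u-\varphi\to0$ locally smoothly. For each small $r$ and all large $j$ we have $\sum_a\int_{X\setminus D_r}\nu_a(u_a)\,d\mu\le Cr$.
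\end{lemma}

\begin{proof}
Argue by induction on $a$. By the interior estimates, a subsequence of $u_a$ converges to a bounded solution on $M\setminus K$. Let $\zeta$ vanish on $T_r$ and equal $1$ on $D_{2r}$, with $\int|\nabla\zeta|\le Cr$. Test the difference of the equations for the two limits with $\zeta$ times their difference, and let $r\to0$. Since $|\nu_a|\le1$, and $\nu_a$ is strictly monotone in $du_a$, the two limits coincide. The second assertion follows by testing (\ref{system}) with $(1-\zeta)u_a$.
\end{proof}

Where $u$ is near $\varphi(M)$, let $y\in M$ be the point for which $\varphi(y)$ is nearest to $u$. Where $y$ is a local diffeomorphism, we use it as a chart and write
\[
\gamma=\bg+k,\qquad u=\varphi+n,\qquad \kappa=(k,n,Dn).
\]
Here $n$ is a section of the normal bundle of $\varphi$, and $D$ is the normal connection. For a small constant $q_0$, let $U$ be the set where $\kappa$ is defined and $|\kappa|<3q_0$. The sets $\{|\kappa|\le s\}$, $s<3q_0$, are compact. The map $y:U\to M$ need not be injective, and we know nothing about $X\setminus U$. By Lemma \ref{conv}, locally $\kappa\to0$ and $y=\exp v$ with $v\to0$ smoothly, and
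\begin{equation}\label{small}
\mu(U\setminus D_r)\le Cr .
\end{equation}

On $U$, the objects $\gamma_a$, $\nu_a$ and $\mu$ are smooth functions of $(y,\kappa)$. The quantities $H_a$, and the tensors whose squares make up $G_a$, are affine in $\nabla\kappa$. Accordingly write $\sum G_a=G^{\rm aff}+G^{\rm quad}$, where the first term is affine and the second is homogeneous quadratic in $\nabla\kappa$. If $q_0$ is small, then
\begin{equation}\label{gain}
G^{\rm quad}\ge4c|\nabla\kappa|^2-C_0|\kappa|^2
\end{equation}
for some $c>0$. Indeed, the $\II_a$ are related to the $\gamma$-Hessians of the $u_a$ by an invertible triangular system. The leading part of the Hessian of $u$ is $D^2n-(\Gamma_\gamma-\Gamma_{\bg})\cdot du$. Its tangential component determines $\nabla k$, and its normal component then determines $D^2n$, up to $O(|\kappa|)$.

Next we localize. Given $\eta>0$, there are an arbitrarily small $\ell>0$, finitely many charts $t=t^i$ centered at points $o_i\notin K$, and constants $c_i>0$, with the following property. If $W_i\ge0$ is defined by $W_i^2\,dV_{\bg}=c_i\rho(t)\,dt$, and $\theta=(\sum W_i^2)^{-1}$, then
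\begin{equation}\label{charts}
\big|\ell^2|dt|^2-\bg_p\big|\le\eta\ \hbox{ on }\{|t|_\infty\le2\},\qquad|\theta-1|\le\eta\ \hbox{ on }M.
\end{equation}
To see this, let $\ell t$ be normal coordinates for $\lim\bg_p$. The average of $\rho(t)\,dt/dV_g$ over all orthonormal frames, with base point distributed according to $dV_g$, tends uniformly to a constant as $\ell\to0$. Replace this average by a Riemann sum with centers outside $K$.

Fix $r_0$ such that $T_{4r_0}$ avoids the $o_i$ and the supports of the $\chi_a$, and put $\Xin=X\setminus D_{r_0}$. Let $\beta_0=1$ on $[0,q_0]$ and $\beta_0=0$ on $[2q_0,\infty)$. Let $\beta_1=1$ on $T_{2r_0}$, with support in $T_{3r_0}$. Define the smooth cut-off
\[
\beta=\beta_0(|\kappa|)\ \hbox{ on }D_{r_0},\qquad\beta=\beta_0(|\kappa|)\beta_1(y)\ \hbox{ on }\Xin\cap U,\qquad\beta=0\ \hbox{ elsewhere},
\]
and put $U_\beta=\supp\beta$. Let $q=|\kappa|$ at the points where $|\kappa|<q_0$, except those of $\Xin$ with $y\notin T_{2r_0}$, and let $q=1$ at all other points. Thus $q=1$ wherever $\beta\ne1$.

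From now on, gradients on $X$ refer to $\gamma_p$ and integrals to $\mu$, unless stated otherwise. For a large constant $L$ put
\[
P=c|\nabla\kappa|^2\,1_U+q^2+L(1-\beta)^2 .
\]
Let $\lambda\ge0$ be the first eigenvalue of $-4\Delta_\mu+P$ on $X$, and let $f>0$ be its eigenfunction, with $\int f^2=1$. Put
\[
N^2=\lambda+|\bar R|+\|v\|^2_{L^2(D_{r_0})},\qquad A^2=\int_{U_\beta}q^2f^2+\|v\|^2_{L^2(D_{r_0})} .
\]
The constants $c$ and $C_0$ depend only on $(M,g,K)$ and the data of (\ref{system}). The constants $C$ may also depend on the charts, and $C_L$ also on $L$. None depends on the sequence. We have $A\le N$ and $\|qf\|_{L^2(X)}\le A+L^{-1/2}N$.

On $U_\beta$ put $\xi_a=H_a-\bar H_a(y)$. By (\ref{system}),
\begin{equation}\label{xi}
\xi=0\ \hbox{ on }U_\beta\cap\Xin,\qquad|\xi|\le C(|v|+|n|)\ \hbox{ on }D_{r_0}.
\end{equation}

\begin{lemma}\label{sob}
For each small $r$, all large $j$ and all $w\in H^1(X)$,
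\[
\int_{U_\beta\setminus D_r}w^2\le Cr^{2/m}\int\big(|\nabla w|^2+(1+P)w^2\big),\qquad\int_{U_\beta\setminus D_r}q^2f^2\le Cr^{2/m}\lambda .
\]
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ have compact support in $U$. Apply the $L^1$ Sobolev inequality of $M$ to the sum of $\zeta^s$ over the fibers of $y$, with $s=2(m-1)/(m-2)$. This gives
\[
\|\zeta\|^2_{L^{2m/(m-2)}}\le C\int\big(|\nabla\zeta|^2+\zeta^2\big).
\]
Let $\beta_+$ be a function of $|\kappa|$, compactly supported in $U$ and equal to $1$ for $|\kappa|\le2q_0$. Take $\zeta=\beta_+|w|$ and $\zeta=\beta_+|\kappa|f$, and use (\ref{small}) and H\"older's inequality. This proves everything except the contribution to the second integral of $U'=\{z\in U\cap\Xin:y\in D_{2r_0}\}$. For this, apply the same argument to $\beta_+f$ on $U'$, using the Sobolev inequality of the domain $D_{2r_0}$. The set $U'$ does not meet $\partial\Xin$, and $P\ge1$ on it.
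\end{proof}

\begin{lemma}\label{eig}
We have $N\to0$, and $f\to1$ locally uniformly. If $\lambda>0$, then $\|\nabla f\|_{L^2(D_r)}=o(N)$ for each $r$.
\end{lemma}

\begin{proof}
Since $P\to0$ locally uniformly and $K$ has zero capacity, $\lambda\to0$. Hence $N\to0$. By Lemma \ref{sob} and the bound $\int_{X\setminus U_\beta}f^2\le\lambda/L$, no mass of $f^2$ is lost outside $D_r$ as $r\to0$. So $f\to1$ by elliptic estimates. Locally $\|P\|_{L^2}^2=o(1)\int P=o(N^2)$, so $\Delta_\mu f=o(N)$ in $L^2$. Therefore $f/N$, minus a constant, subconverges locally in $H^1$ to a weighted harmonic function of finite energy on $M\setminus K$. Such a function is constant.
\end{proof}

\section{The approximate eigenfunction}

We apply Proposition \ref{gauss} in each chart, and use $W_if$ as an approximation of the first eigenfunction. The terms linear in $\kappa$ will add up to
\[
\Pi=\int\beta f^2\,\langle\Ric_{\bg},k\rangle\;y^*dV_{\bg}.
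\]

\begin{prop}\label{est}
The constants $\eta$ and $L$ can be fixed, and there is a constant $C_1$ independent of the sequence, such that if $\lambda>0$ then, for large $j$,
\[
N^2\le C_1\big(AN+|\Pi|\big).
\]
\end{prop}

The proof takes the rest of this section. In Steps 1--4 we fix a chart and omit the index $i$.

\medskip\noindent\emph{Step 1: a comparison form.}
Extend $t$ to a smooth map $M\to S^m$ which creates no new preimages of $[-2,2]^m$. On $D_{r_0}$ put $\Psi=t\circ y$. Since $o\notin T_{4r_0}$ and $S^m\setminus\{0\}\cong\R^m$, the map $t\circ y$ extends from the normal $3q_0$-neighborhood of $\varphi(T_{3r_0})$ to a map $\R^p\to S^m\setminus\{0\}$ with compact image and bounded derivatives. On $\Xin$ let $\Psi$ be this map composed with $u$. Then $\Psi$ has degree $\pm1$, equals $t\circ y$ on $U_\beta$, and satisfies $|\Psi|\ge1/C$ on $\Xin$. It is uniformly Lipschitz, because $u$ is $1$-Lipschitz for $\gamma_p$.

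In the same way, extend $W$ to $X$ as $\sqrt{\rho(\Psi)}$ times a smooth positive function of $u$, so that it equals $W\circ y$ on $U_\beta$.

Let $\mathcal T$ be the tensor $\ell^2|dt|^2-\bg_p$, cut off outside the unit cube so that $|\mathcal T|\le\eta$. Put
\[
\hg=\gamma_p+\beta\,y^*\mathcal T,\qquad h_a=\ell^{-1}\tau(\Psi_a)+L(1-\beta)\Psi_a,\qquad\varrho=\ell^{-1}(1+|\tau(\Psi)|).
\]
Let $V$ be the potential of Proposition \ref{gauss} for $\hg$, and let $V_*$ be the same potential with $L=0$. Then $V_*\ge\frac13\varrho^2-C$, the functions $W$, $\nabla W$ and $V_*W$ are bounded, and
\begin{equation}\label{shield}
V\ge V_*+C^{-1}L^2(1-\beta)^2-CL(1-\beta)-CL|\nabla\beta| .
\end{equation}
We work with functions which vanish outside $\{|\Psi|_\infty<1\}$ and have finite norm
\[
\|\psi\|^2=\int\big(|\nabla\psi|^2+(P+\varrho^2)\psi^2\big).
\]
By Proposition \ref{gauss} there is such a function $w\neq0$ with
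\[
Q(w):=\int4|\nabla w|_{\hg}^2+(S(\hg,\mu)+V)w^2\le0 .
\]

Apply Lemma \ref{graph} $p$ times and discard the term $(1+\beta(\theta-1))R_\gamma\ge0$. We get
\[
S(\hg,\mu)\ge\sum_a\big(G_a+2\dv_\mu(H_a\nu_a)-H_a^2\big)+\big\{S(\hg,\mu)-S(\gamma_p,\mu)-\beta(\theta-1)R_\gamma\big\}.
\]
The term in braces is supported in $U_\beta$. Weighted scalar curvature is quasilinear, so this term is the sum of the divergence of a vector field affine in $\nabla\kappa$ and a polynomial of degree two in $\nabla\kappa$. All the coefficients are smooth in $(y,\kappa)$. The top order coefficients are at most $C_0\eta$, because $\hg-\gamma_p$ and $\beta(\theta-1)$ are $O(\eta)$ together with their $\kappa$-derivatives.

We now integrate the divergences by parts and write $H_a=\bar H_a(y)+\xi_a$ on $U_\beta$; outside $U_\beta$ we have $H_a=0$. By (\ref{gain}),
\[
\sum G_a\ge\beta G^{\rm aff}+3c|\nabla\kappa|^21_U-Cq^2 .
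\]
One copy of $c|\nabla\kappa|^2$ absorbs the quadratic part of the braces, if $\eta$ is small. A second one absorbs $CL|\nabla\beta|$, up to $C_Lq^21_{U_\beta}$. Outside $U_\beta$, for large $L$, the term $C^{-1}L^2$ in (\ref{shield}) dominates $L+CL+C$. Hence $Q(w)\ge B(w,w)$, where
\begin{equation}\label{B}
B(w,\psi)=\int4\langle\nabla w,\nabla\psi\rangle_{\hg}+(P+V_*-\Xi)\,w\psi+Y(w\psi)+Z\,w\psi .
\end{equation}
Here $\Xi=(|\xi|^2+C_Lq^2)1_{U_\beta}$. The vector field $Y$ and the function $Z$ are supported in $U_\beta$, are independent of $L$, and are affine in $\nabla\kappa$ with coefficients smooth in $(y,\kappa)$. Moreover $Y=Y'-2\beta\sum\xi_a\nu_a$, where the coefficient of $\nabla\kappa$ in $Y'$ is at most $C_0\eta$.

The same formulas make sense on $M$ itself, with $\beta=1$, for any small smooth $(k,n)$. We record two facts about this \emph{model case}, with $P$ and $\Xi$ omitted. First, $B(w,w)$ differs from $Q(w)-\int\theta R_\gamma w^2$ only by terms of second order in $(\kappa,\nabla\kappa)$. Second, at $\kappa=0$ the metric $\hg$ is flat on the cube and $S(\hg,W^2\mu)+V_*=0$. So at $\kappa=0$
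\begin{equation}\label{model}
B(Ws,Ws')=\int W^2\big(4\langle\nabla s,\nabla s'\rangle_{\hg}-\theta\bar R\,ss'\big).
\end{equation}

\medskip\noindent\emph{Step 2: coercivity.}
We claim that there is $c_1>0$, independent of the charts and of $L$, such that for large $j$
\begin{equation}\label{coer}
B(\psi,\psi)\ge c_1\|\psi\|^2\qquad\hbox{whenever }\int\beta W\psi=0 .
\end{equation}
The limit of the forms (\ref{model}) is the form of a Schr\"odinger operator on a flat cube, with discrete spectrum and with ground state $W$ of eigenvalue $0$. By scaling, on the orthogonal complement of $W$ it is at least $2c_1\int(|\nabla\psi|^2+\varrho^2\psi^2)$, for a dimensional constant $c_1\le1/8$. The change of density from $dt$ to $dV_g$ is harmless when $\ell$ is small.

For small $\eta$ and large $L$, the integrand of $B(\psi,\psi)$ is at least one quarter of the integrand of $\|\psi\|^2$, minus $C_L\psi^21_{U_\beta}$. Suppose that (\ref{coer}) fails along a sequence with $\|\psi\|=1$, and let $\psi_\infty\in H^1(M)$ be a local weak limit. By Lemma \ref{sob}, $\int_{U_\beta}\psi^2\to\int_M\psi_\infty^2$. The pointwise bound then shows that $\psi_\infty\ne0$, and $\psi_\infty$ is orthogonal to $W$. The contribution of $X\setminus D_r$ to $B(\psi,\psi)-c_1\|\psi\|^2$ is at least $-C_Lr^{2/m}$. On $D_r$ the coefficients converge to those of the model. Lower semicontinuity, followed by $r\to0$, contradicts the gap above. This proves (\ref{coer}).

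\medskip\noindent\emph{Step 3: the error.}
A direct computation gives
\begin{equation}\label{split}
B(Wf,\psi)=\int4\langle\nabla f,\nabla(W\psi)\rangle_{\hg}+PfW\psi-8\psi\langle\nabla W,\nabla f\rangle_{\hg}\ +\ \mathcal L(f\psi),
\end{equation}
where
\[
\mathcal L(\Phi)=\int4\langle\nabla W,\nabla\Phi\rangle_{\hg}+(V_*-\Xi)W\Phi+Y(W\Phi)+ZW\Phi=\int J(\Phi)+I\Phi .
\]
On $U$ we absorb into the coefficients the density of $\mu$ with respect to $y^*dV_{\bg}$, which is a smooth function of $(y,\kappa)$.

We integrate two terms by parts, after multiplying them by $\beta$. The first is the value of the vector field $J$ at $\kappa=0$. The second is the part of $I$ which is linear in $\nabla\kappa$, with its coefficient frozen at $\kappa=0$. By (\ref{model}), the terms of order zero in $\kappa$ then reduce to $-\beta\theta\bar RW\Phi$. The terms containing $\nabla\beta$ live where $q=1$. So the new coefficients, still denoted by $J$ and $I$, satisfy
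\begin{equation}\label{JI}
\begin{split}
|J|&\le Cq+\big(C|\xi|+C_0\eta W|\nabla\kappa|\big)1_{U_\beta},\\
|I|&\le C\big(|\bar R|+q+\Xi+q|\nabla\kappa|1_{U_\beta}\big).
\end{split}
\end{equation}

Put $\lambda_W=\int W^2(4|\nabla f|^2+Pf^2)$. Split $X$ into $X\setminus U_\beta$, where $P\ge L$, and the sets $U_\beta\setminus D_r$ and $D_r$. Lemmas \ref{sob} and \ref{eig} then give
\[
\int|\psi||\nabla f|\le\big(CL^{-1/2}+o(1)\big)N\|\psi\| .
\]
By the equation for $f$, the first two terms of (\ref{split}) add up to $\lambda\int fW\psi=o(N)\|\psi\|$, with an error at most $C_0\eta\int|\nabla f||\nabla(W\psi)|$. Next, (\ref{xi}) gives $\|\xi\|_{L^2}\le CA$. The two remaining mixed terms are estimated by
\[
\int_{U_\beta}W|\nabla\kappa||\psi||\nabla f|\le C_0\lambda_W^{1/2}\|\psi\|,\qquad\int_{U_\beta}q|\nabla\kappa|f|\psi|\le C_0A\|\psi\| .
\]
Together with (\ref{JI}) and the Cauchy--Schwarz inequality, this gives
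\begin{equation}\label{err}
|B(Wf,\psi)|\le\big(C_0\eta\lambda_W^{1/2}+CL^{-1/2}N+C_LA+o(N)\big)\|\psi\| .
\end{equation}

\medskip\noindent\emph{Step 4: the energy.}
For $\psi=Wf$, formula (\ref{split}) becomes
\[
B(Wf,Wf)=\int W^2\big(4|\nabla f|^2_{\hg}+Pf^2\big)+2Wf\,J(f)+f^2\big(J(W)+IW\big).
\]
By (\ref{JI}), the second term contributes at most $C_0\eta\lambda_W+C(A+L^{-1/2}N)N$ in absolute value. In the third term we regard $\xi$ as an affine function of $\nabla\kappa$ and use Taylor's formula:
\[
J(W)+IW=\beta\big(-\theta\bar RW^2+E\big)-\Xi W^2+O\big(q^2+q|\nabla\kappa|1_{U_\beta}\big).
\]
Here $E$ is linear in $(\kappa,\nabla\kappa)$, with coefficients depending on $y$. Write $E=E'+\dv E''$, where $E'$ is linear in $(k,n)$ and $E''$ is linear in $\kappa$. Integrating by parts, we get $|\int\beta f^2\dv E''|\le CAN$.

We identify $E'$ in the model case, where $\int_ME'$ is the first variation of $Q(W)-\int\theta R_\gamma W^2$. The first variation of
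\[
Q(W)=\int(S(\hg,W^2\mu)+V_*)W^2\,d\mu
\]
vanishes. Indeed, varying the measure contributes nothing, because the integrand is zero. Varying $\hg$ by $\dot g$, in the flat coordinates $\ell t$, changes the first term by $\int\langle\nabla^2\log\rho,\dot g\rangle W^2=-\sum\int(\partial_ah_a)\dot g_{aa}W^2$. It changes the second term by the opposite amount.

Since $\theta\sum_iW_i^2=1$, it follows that $\sum_i\int_ME_i'$ is minus the first variation of $\int R_\gamma\,dV_\gamma$. As $(k,n)$ is arbitrary, we have pointwise
\[
\sum_iE_i'=\langle\Ric_{\bg}-\tfrac12\bar R\,\bg,\;k\rangle .
\]

\medskip\noindent\emph{Step 5: summation.}
There is a smooth function of $u$, with bounded derivatives and within $2\eta$ of $1$, which equals $\sum W_i^2$ on $U_\beta$. Test the equation for $f$ with $f$ times the difference between this function and $\sum W_i^2$. The difference is supported where $P\ge L$, so we obtain
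\[
\Big|\sum_i\lambda_{W_i}-\lambda\Big|\le(2\eta+CL^{-1/2})\lambda .
\]
Since $\int\beta f^2\to1$ and $\bar R\le0$, Step 4 now gives
\begin{equation}\label{sum}
\sum_iB_i(W_if,W_if)\ge(1-C_0\eta)\lambda+|\bar R|-|\Pi|-C_LAN-\big(CL^{-1/2}+o(1)\big)N^2 .
\end{equation}

Let $w_i$ be the function found in Step 1, so that $B_i(w_i,w_i)\le0$. By (\ref{coer}) we have $\int\beta W_iw_i\ne0$. So after scaling we can write $w_i=W_if+\psi_i$ with $\int\beta W_i\psi_i=0$. Then (\ref{coer}) and (\ref{err}) give
\[
B_i(W_if,W_if)\le c_1^{-1}\big(C_0\eta\lambda_{W_i}^{1/2}+CL^{-1/2}N+C_LA+o(N)\big)^2 .
\]
Sum over $i$ and compare with (\ref{sum}). Choose first $\eta$ small, which fixes the charts, and then $L$ large. Since $N^2\le\lambda+|\bar R|+AN$, Proposition \ref{est} follows.\qed

\section{The Ricci flat case}

In this section we prove Theorem \ref{rigid}. The point is to choose $\bg$, and the identification of $M\setminus T_{\delta_j}$ with a domain of $X$, so that $A/N$ and $\Pi/N^2$ are small.

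Let $g$ be rigid, hence Ricci flat, and of volume $1$. Fix $\Lambda>0$. Let $\mathcal E_0$ be the span of the transverse traceless (TT) eigentensors of $\Delta_L$ with eigenvalue at most $\Lambda$, and let $\mathcal E=\mathcal E_0\oplus\R g$. The first lemma is a Lyapunov--Schmidt reduction of a standard kind.

\begin{lemma}\label{family}
For small $e\in\mathcal E$ there is a smooth family of metrics $\bg(e)=g+e+O(|e|^2)$ with constant scalar curvature $\bar R\le0$, such that as $e\to0$
\[
\Ric_{\bg}=e'+o(|\bar R|^{1/2})\ \hbox{ in }C^0,\qquad\hbox{where }e'\in\mathcal E_0\hbox{ and }|e'|^2=O(|\bar R|).
\]
\end{lemma}

\begin{proof}
For a small TT tensor $h\in C^{2,\alpha}$, the implicit function theorem gives a metric $g_h=g+h+O(\|h\|^2)$ conformal to $g+h$, of volume $1$ and constant scalar curvature $\mathcal R(h)$. The $L^2(g)$ gradient of $\mathcal R$ is minus the TT part of $\mathcal M_h\Ric^\circ_{g_h}$. Here $\Ric^\circ$ is the traceless Ricci tensor, and $\mathcal M_h$ is a bundle map tending to the identity with $h$. The linearization of this gradient at $0$ is $-\frac12\Delta_L$.

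So for small $e\in\mathcal E_0$ there is a unique small $h(e)\in e+\mathcal E_0^\perp$ at which the gradient belongs to $\mathcal E_0$. Call this gradient $-e'$, and put $\bg(e)=g_{h(e)}$. By the Bianchi identity, $\Ric^\circ_{\bg}$ is TT for $\bg$. Hence the part of $\mathcal M_h\Ric^\circ_{\bg}$ which is not TT for $g$ is $o(\|\Ric^\circ_{\bg}\|_{C^\alpha})$. This gives $\Ric^\circ_{\bg}=e'+o(|e'|)$. By elliptic regularity, $\bg(e)$ is smooth and tends to $g$ in $C^\infty$.

Since $g$ is rigid, the smooth function $e\mapsto\mathcal R(h(e))$ is nonpositive near $0$. Its gradient $-e'$ therefore satisfies $|e'|^2\le C|\mathcal R|$. The direction $\R g$ is obtained by scaling.
\end{proof}

We shall use Korn's inequality. Since $m\ge3$, it holds even if the Lie derivative $L_vg$ is replaced by its traceless part $(L_vg)^\circ$ \cite{Da}.

\begin{lemma}\label{korn}
If $v\in H^1_{\rm loc}(M\setminus K)$ and $(L_vg)^\circ\in L^2(M)$, then $v\in H^1(M)$.
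\end{lemma}

\begin{proof}
In a coordinate cube in which $K$ is a plane, the complement of $K$ is covered by half cubes $\{\pm x_a>0\}$. Korn's inequality holds uniformly on $\{\pm x_a>s\}$ as $s\to0$, with the lower order term taken on a fixed set away from $K$. So $v\in H^1(M\setminus K)=H^1(M)$.
\end{proof}

\begin{lemma}\label{gauge}
For each small $r$ we can choose $e_j\to0$ in $\mathcal E$, and change the identifications by diffeomorphisms tending smoothly to the identity, so that for large $j$ the tensor $k'=\gamma-\bg(e_j)$ is orthogonal in $L^2(D_r,g)$ to $\mathcal E$ and to all Lie derivatives $L_vg$.
\end{lemma}

\begin{proof}
Consider the pairs $(v,e)$ with $e\in\mathcal E$ and $L_vg=e$ on $D_r$. They form finite dimensional spaces which decrease as $r\to0$, and so are eventually constant. Thus for small $r$ any such $v$ extends to $M\setminus K$, and it lies in $H^1(M)$ by Lemma \ref{korn}. Since $\dv e=0$, this forces $e=0$.

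Now consider the map sending $(v,e)$ to the orthogonal projection of $(\exp v)^*\gamma-\bg(e)$ onto $\{L_vg\}\oplus\mathcal E$. Here $v\in C^{2,\alpha}(D_r)$ ranges over a complement of the Killing fields. The projection is bounded on $C^{1,\alpha}$, by Schauder theory for the traction problem of linear elasticity. At $\gamma=g$ the differential of the map is the isomorphism $(v,e)\mapsto L_vg-e$. The implicit function theorem and elliptic regularity give zeros $(v_j,e_j)$ tending smoothly to $0$. Extend $v_j$ slightly beyond $D_r$ with a cut-off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Assume first that $M$ and $X$ are orientable. Fix a small $r$, apply Lemma \ref{gauge}, and make the construction of Section 4 with $\bg=\bg(e_j)$. Since $\gamma=y^*(\bg+k)$, on $D_r$ we have
\begin{equation}\label{kk}
k'=y^*k+L_vg+o(1)\big(|v|+|\nabla v|\big).
\end{equation}
The tensors $k'$ and $L_vg$ are orthogonal, and $\|y^*k\|_{L^2(D_r)}\le CN$ by Lemma \ref{eig}. Korn's inequality on $D_r$ absorbs the last term of (\ref{kk}). So for $j\ge j(r)$
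\begin{equation}\label{bound}
\|k'\|_{L^2(D_r)}+\|L_vg\|_{L^2(D_r)}\le CN,
\end{equation}
with $C$ independent of $r$. We now take $r=r_j\to0$ so slowly that (\ref{bound}) and all the assumptions of Section 4 still hold.

Suppose that $\lambda>0$ along a subsequence. Pass to a further subsequence along which $\kappa/N$ and $v/N$ converge weakly in $H^1_{\rm loc}(M\setminus K)$, and $k'1_{D_r}/N$ converges weakly in $L^2(M)$. Call the limits $\kappa_\infty$, $v_\infty$ and $k'_\infty$. The constants below do not depend on $\Lambda$.

By the definition of $P$ we have $\|\kappa_\infty\|_{H^1(M)}\le C$. By (\ref{kk}),
\[
k'_\infty=k_\infty+L_{v_\infty}g,
\]
and $v_\infty\in H^1(M)$ by Lemma \ref{korn}. The tensor $k'_\infty$ is divergence free and orthogonal to $\mathcal E$. It is thus the divergence free part of $k_\infty$, and $\|k'_\infty\|_{H^1}\le C$.

Since $R_\gamma\ge0$ and $\bar R=O(N^2)$, the linearized scalar curvature of $k'_\infty$, which is $-\Delta\operatorname{tr}k'_\infty$, is nonnegative on $M\setminus K$. As $\operatorname{tr}k'_\infty\in H^1(M)$, this holds on all of $M$. So the trace is constant, and it is zero because $k'_\infty\perp g$. Therefore $k'_\infty$ is a TT tensor orthogonal to $\mathcal E_0$, and
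\begin{equation}\label{high}
\|k'_\infty\|_{L^2}\le C\Lambda^{-1/2}.
\end{equation}

Next, $(u-\varphi)/N$ converges weakly to $\vartheta=d\varphi(v_\infty)+n_\infty\in H^1(M)$. Subtract the systems (\ref{system}) for $u$ and $\varphi$, divide by $N$ and pass to the limit. For $\zeta\in C_c^\infty(M\setminus K)$ we get
\[
\Big|\int_M\mathsf a_a(d\vartheta_a,d\zeta)+\chi_a\vartheta_a\zeta\Big|\le C\Big(\|k'_\infty\|_{L^2}+\sum_{b<a}\|\vartheta_b\|_{H^1}\Big)\|\zeta\|_{H^1},
\]
where $\mathsf a_a$ is a fixed positive definite tensor. By density we may take $\zeta=\vartheta_a$, and induction on $a$ gives $\|\vartheta\|_{H^1}\le C\|k'_\infty\|_{L^2}$. Taking tangential and normal components bounds $v_\infty$ and $n_\infty$ in $H^1$, and hence $k_\infty$ in $L^2$. By Lemma \ref{sob} and Rellich's theorem,
\begin{equation}\label{A}
\limsup A/N\le C\big(\|\kappa_\infty\|_{L^2}+\|v_\infty\|_{L^2}\big)\le C\|k'_\infty\|_{L^2}.
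\end{equation}

Finally, by Lemma \ref{family} we may assume that $\Ric_{\bg}/N$ converges uniformly to some $e'_\infty\in\mathcal E_0$. Using Lemma \ref{sob} again,
\[
\Pi/N^2\to\int_M\langle e'_\infty,k_\infty\rangle=\int_M\langle e'_\infty,k'_\infty-L_{v_\infty}g\rangle=0 .
\]
Proposition \ref{est}, (\ref{high}) and (\ref{A}) now give $1\le C\Lambda^{-1/2}$. This is false if $\Lambda$ was chosen large enough.

Hence $\lambda=0$ for large $j$. Then $P=0$, so $U=X$ and $y:(X,\gamma)\to(M,\bg)$ is a Riemannian covering. By (\ref{small}) it has one sheet. Thus $0\le R_\gamma=\bar R\le0$, and $\gamma$ is Ricci flat by Lemma \ref{family}. Moreover $\vol(X,\gamma)=\vol(M,\bg)\to\vol(M,g)$.

It remains to remove the orientability assumption. If $M$ is orientable and $X$ is not, the orientation cover of $X$ contains two copies of $M\setminus T_{\delta_j}$. Applying the result to one of them contradicts the convergence of volumes. If $M$ is not orientable, apply Lemmas \ref{family} and \ref{gauge} on $M$, and then lift everything to the orientation covers. The tensor $k'$ is invariant under the deck transformation, so it remains orthogonal to all Lie derivatives, and $k'_\infty$ descends to $M$. The argument above is otherwise unchanged.
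\end{proof}

We can now complete the proof of Theorem \ref{main}. Section 2 shows that (d) implies (a) and (b), and each of these implies (c). If (c) holds, then
\[
\liminf\vol(M_1\,\sharp_K\,M_2,\gamma_j)\ge\vol(M_1,g_1)+\vol(M_2,g_2).
\]
By Theorem \ref{rigid}, neither summand can be rigid.

\section{The conformal case}

It remains to prove (a)$\Rightarrow$(b) in Theorem \ref{conf}. Suppose that (a) holds and that $(M,g)=(M_1,g_1)$ is Ricci flat near $K$. As above, we may pass to orientation covers. Use Sections 4 and 5 with $\bg=g$, with the given identifications, and with $r_0$ so small that $\Ric_g=0$ on $T_{4r_0}$. We have $\lambda>0$, since otherwise the volume of $X$ would tend to that of $M$.

On $M\setminus T_{\delta_j}$ we have $k'=\gamma-g=\sigma g$, where $(1+\sigma)^{(m-2)/4}$ is harmonic. After scaling $\gamma$ by constants tending to $1$, we may assume that $\sigma$ has mean zero on $D_{r_0}$. The traceless part of (\ref{kk}) and Korn's inequality bound $v/N$ locally in $H^1$. Then (\ref{kk}) bounds $\sigma/N$ locally in $L^2$. In the limit we get $\sigma_\infty g=k_\infty+L_{v_\infty}g$, with $k_\infty\in H^1(M)$, and $v_\infty\in H^1(M)$ by Lemma \ref{korn}.

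Apply the linearized scalar curvature operator of $g$, which annihilates Lie derivatives, to this identity on $M$. We find that $\Delta\sigma_\infty\in H^{-1}(M)$, so $\sigma_\infty\in H^1(M)$. Since $\sigma_\infty$ is harmonic away from $K$, it is constant, and hence zero. Thus $k'_\infty=0$, and the proof of (\ref{A}) gives $\vartheta=0$ and $A=o(N)$. By interior elliptic estimates, $\sigma/N$ and $(u-\varphi)/N$ tend to zero strongly in $H^1_{\rm loc}$. Hence so does $v/N$.

By Lemma \ref{eig}, replacing $f$ in $\Pi$ by its mean on $D_{r_0}$ changes $\Pi$ by $o(N^2)$. On the support of $\Ric_g$ we have $k=y_*((1+\sigma)g)-g$. After a change of variables, $\int\langle\Ric_g,k\rangle$ becomes the integral of a smooth function of $(v,\nabla v,\sigma)$ vanishing at the origin. Its linear part is $\int\langle\Ric_g,\sigma g-L_vg\rangle$, which is zero because $\Ric_g$ is traceless and divergence free. The remainder is $o(N^2)$. Therefore $AN+|\Pi|=o(N^2)$, which contradicts Proposition \ref{est}. Theorem \ref{conf} is proved.

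\begin{thebibliography}{99}
\bibitem{AKWW} B. Ammann, K. Kr\"oncke, H. Weiss, F. Witt, \emph{Holonomy rigidity for Ricci-flat metrics}, Math. Z. 291 (2019).
\bibitem{Bi} Y. Bi, \emph{A note on the cube inequality}, arXiv:2610.28390.
\bibitem{BZ} Y. Bi, J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.
\bibitem{CIP} P. Chru\'sciel, J. Isenberg, D. Pollack, \emph{Initial data engineering}, Comm. Math. Phys. 257 (2005).
\bibitem{CEM} J. Corvino, M. Eichmair, P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. 357 (2013).
\bibitem{DK} M. Dahl, K. Kr\"oncke, \emph{Local and global scalar curvature rigidity of Einstein manifolds}, Math. Ann. 388 (2024).
\bibitem{DWW} X. Dai, X. Wang, G. Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent. Math. 161 (2005).
\bibitem{Da} S. Dain, \emph{Generalized Korn's inequality and conformal Killing vectors}, Calc. Var. PDE 25 (2006).
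\bibitem{Gr1} M. Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. 28 (2018).
\bibitem{Gr2} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, World Scientific, 2023.
\bibitem{GL} M. Gromov, H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).
\bibitem{Ho} S. Hoelzel, \emph{Surgery stable curvature conditions}, Math. Ann. 365 (2016).
\bibitem{Jo} D. Joyce, \emph{Constant scalar curvature metrics on connected sums}, arXiv:math/0108022.
\bibitem{Ka} D. Kazaras, \emph{Gluing scalar-flat manifolds with vanishing mean curvature on the boundary}, arXiv:1601.05169.
\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45 (1986).
\bibitem{KT} J. Kristensen, A. Taheri, \emph{Partial regularity of strong local minimizers in the multi-dimensional calculus of variations}, Arch. Ration. Mech. Anal. 170 (2003).
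\bibitem{Kr} K. Kr\"oncke, \emph{Ricci flow and the scalar curvature rigidity of Einstein manifolds}, arXiv:2510.24529.
\bibitem{Ma} L. Mazzieri, \emph{Generalized connected sum construction for scalar flat metrics}, arXiv:math/0611778.
\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint, 2026.
\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981).
\bibitem{Sp} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. 3 (2007).
\bibitem{WZ} G. Wang, Y. Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.
\end{thebibliography}

\end{document}
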